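\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc} \usepackage[T1]{fontenc} \usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Uniqueness of strongly outer actions]{A short proof of uniqueness for strongly outer actions of torsion-free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}} \newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}} \newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}} \newcommand{\D}{\mathcal{D}}
\newcommand{\CR}{\mathcal{R}} \newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
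\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\vscc}{\simeq_{\mathrm{vscc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Szabó's theorem that pointwise strongly outer actions of a countable, torsion-free abelian group on a strongly self-absorbing \cstar-algebra are unique up to very strong cocycle conjugacy, and are semi-strongly self-absorbing. The proof consists of a single one-sided intertwining, whose unitaries are explicit products of exponentials of averages over Rokhlin towers. It uses no classification of \cstar-algebras or of actions on them, no $KK$-theory, and none of the structure theory of semi-strongly self-absorbing actions. The UCT is not needed, and the group may be any countable, locally poly-$\IZ$ group.
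\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
This paper revisits the main theorem of Szabó's article \cite{Sz3}, the third in a series \cite{Sz1, Sz2, Sz3} that carries the theory of strongly self-absorbing \cstar-algebras \cite{TW} over to group actions. That theorem is a \cstar-algebraic counterpart of Ocneanu's uniqueness theorem \cite{Oc} for the hyperfinite II$_1$-factor. Our purpose is to prove it directly.

Let $\alpha$ and $\beta$ be actions of a group $G$ on a strongly self-absorbing \cstar-algebra $\D$, and consider the inclusion of $A=\D\otimes\eins$ in $B=\D\otimes\D$. By the definition of strong self-absorption, there are unitaries that move a given finite subset of $B$ almost into $A$ while almost fixing a given finite subset of $A$. If these can be joined to the unit through unitaries that are almost invariant under $\alpha\otimes\beta$, then $\alpha$ is very strongly cocycle conjugate to $\alpha\otimes\beta$. This is the standard intertwining argument, which we give in section 2.

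In section 4 we make such unitaries invariant, one generator of the group at a time. The idea is as follows. Let $u_1(t)$, $0\leq t\leq 1$, be a path whose endpoint moves a set $T$ into $A$. Choose a second path $u_2(t)$ whose endpoint moves both $T$ and the whole first path into $A$, and which fixes what has already arrived there. Then $u_2(t_2)u_1(t_1)$ moves $T$ into $A$ as soon as \emph{one} of the two parameters equals $1$, whatever the value of the other. The same works for any number of paths. We substitute for the parameters the elements of commuting Rokhlin towers, which are constructed in section 3, and on each level of a tower we use the corresponding translate of the path. No compatibility has to be arranged where towers overlap, and no assumption on $\beta$ is needed.

Exchanging the roles of the two actions, we obtain the main result in section 5. A group is called locally poly-$\IZ$ if each of its finite subsets lies in a poly-$\IZ$ subgroup.

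\begin{theoreme}
Suppose that $G$ is a countable group which is torsion-free abelian, or more generally locally poly-$\IZ$, and that $\D$ is a strongly self-absorbing \cstar-algebra. Then all pointwise strongly outer actions $G\curvearrowright\D$ are very strongly cocycle conjugate to each other, and all of them are semi-strongly self-absorbing.
\end{theoreme}

The statement is known, and we are aware of three earlier routes to it. The original proof \cite{Sz3} treats abelian groups and assumes the UCT. It rests on the list of strongly self-absorbing UCT algebras \cite{TWW}, on the classification of $\IZ^d$-actions by Matui \cite{Ma08, Ma11} and Izumi--Matui \cite{IM}, and on a reduction from $\CZ$-stable to UHF-stable absorption. Szabó's second proof \cite{SzEA} is the closest to ours. It removes the UCT and the classification results, and covers a larger class of groups; see Remark \ref{rem:bootstrap}. Its main tool is the absorption theorem of \cite{SzRD}. That theorem applies only to actions $\beta$ already known to be semi-strongly self-absorbing and unitarily regular, so these properties need a separate proof, and the theory of \cite{Sz1, Sz2, Sz3} is used throughout. Finally, uniqueness up to cocycle conjugacy is now available for all torsion-free amenable groups, by work of Gabe--Szabó \cite{GS} in the purely infinite case and a recent preprint of Gardella \cite{Ga} in the finite case. These results go much further than ours, and depend on classification by equivariant $KK$-theory and on the Baum--Connes machinery.

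Several ingredients below are borrowed. The induction along extensions by $\IZ$, and the idea of extracting three commuting towers from the dimension drop relations of \cite{RW}, come from \cite{SzEA}. The F{\o}lner averaging in Lemma \ref{lem:relations} follows Matui--Sato \cite{MS14}; see also \cite{GI, SzKP} for the purely infinite case. Towers with slowly decaying weights are a standard device in the theory of Rokhlin dimension \cite{HWZ, SWZ}. The new step is Theorem \ref{thm:extension}. It takes the place of the absorption theorem of \cite{SzRD} and of the separate proof of self-absorption, and it makes the equivariant McDuff theorem, unitary regularity, equivariant $\CZ$-stability and the reduction theorems of \cite{Sz3} unnecessary.

The results we quote are stated in section 1. Only two of them involve automorphisms, namely Ocneanu's theorem and a lemma of Kishimoto and Nakamura. Both serve only to prove Lemma \ref{lem:relations}, and both are valid for finite groups as well, where the above uniqueness fails \cite{Iz}.

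\section{Preliminaries}

\begin{nota}
The following conventions apply throughout.
\begin{itemize}[leftmargin=*]
\item Groups are countable and discrete, and $\omega$ is a free ultrafilter on $\IN$.
\item For a unital \cstar-algebra $A$, we write $A_\omega$ for the norm ultrapower and $F(A)=A_\omega\cap A'$. An action on $A$ and the actions it induces are denoted by the same letter. A superscript $H$ indicates the fixed points of a subgroup $H$.
\item $\CU_0(A)$ is the identity component of the unitary group $\CU(A)$. It consists of the finite products of elements $\exp(\ii h)$ with $h=h^*\in A$.
\item The matrix units of $M_n$ are $e_{jk}$ for $0\leq j,k<n$.
\end{itemize}
\end{nota}

\begin{defi}[see {\cite[Section 1]{Sz3}}]
Two actions $\alpha: G\curvearrowright A$ and $\beta: G\curvearrowright B$ on unital \cstar-algebras are very strongly cocycle conjugate, written $\alpha\vscc\beta$, if there are an isomorphism $\varphi: A\to B$ and a continuous path $x: [0,\infty)\to\CU(B)$ with $x_0=\eins$ such that, for all $g\in G$,
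\[
w_g=\lim_{t\to\infty} x_t\beta_g(x_t^*) \quad\text{exists and}\quad \varphi\circ\alpha_g\circ\varphi^{-1}=\ad(w_g)\circ\beta_g.
\]
With a sequence of unitaries in place of the path, one obtains the weaker notion of strong cocycle conjugacy.
\end{defi}

Here $w$ is automatically a $\beta$-cocycle. Put $\beta^w_g=\ad(w_g)\circ\beta_g$. Then $x_t^*\beta^w_g(x_t)\to w_g^*$, and $y_t\beta_g^w(y_t^*)\to v_g$ implies $y_tx_t\beta_g(y_tx_t)^*\to v_gw_g$. Thus $\vscc$ is an equivalence relation.

\begin{defi}[see \cite{Sz1, TW}]
Two unital equivariant $*$-homomorphisms $\varphi_1,\varphi_2: (A,\alpha)\to(B,\beta)$, with $A$ separable, are approximately $G$-unitarily equivalent if there are $v_n\in\CU(B)$ with $v_n\varphi_1(a)v_n^*\to\varphi_2(a)$ and $\beta_g(v_n)-v_n\to 0$ for all $a\in A$ and $g\in G$.

An action $\alpha$ on a separable, unital \cstar-algebra $\D$ is strongly self-absorbing if $\id\otimes\eins: (\D,\alpha)\to(\D\otimes\D,\alpha\otimes\alpha)$ is equivalent in this sense to an equivariant isomorphism. An action that is strongly cocycle conjugate to one of this kind is semi-strongly self-absorbing. The algebra $\D\neq\IC$ is strongly self-absorbing if the action of the trivial group on it is.
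\end{defi}

\begin{defi}
An action $\alpha: G\curvearrowright A$ on a unital \cstar-algebra is pointwise strongly outer if, for each $g\neq 1$, the automorphism $\alpha_g$ is outer and so is its extension to $\pi_\tau(A)''$ for every $\alpha_g$-invariant tracial state $\tau$.
\end{defi}

\begin{rem} \label{rem:ultra}
We use two routine properties of ultrapowers. The first is the $\eps$-test \cite[Lemma 3.1]{KR}: given sets $X_n$ and countably many conditions of the form $\lim_{n\to\omega}f_n(x_n)=0$ on $(x_n)_n\in\prod_n X_n$, with $f_n\geq 0$, there is an exact solution provided that any finitely many of the conditions can be met up to any $\eps>0$. For an inclusion $A\subset B$, membership in $A_\omega\subset B_\omega$ is such a condition, since it is expressed by $\lim_{n\to\omega}\dist(b_n,A)=0$.

The second is reindexation. Let $G$ act on a separable \cstar-algebra $B$ and let $A\subset B$ be an invariant unital subalgebra. Let $C\subset A_\omega\cap B'$ be a separable, unital, invariant \cstar-subalgebra and let $T\subset B_\omega$ be separable. Passing to a sufficiently fast subsequence in the representatives of $C$ gives a unital equivariant $*$-homomorphism $C\to A_\omega\cap T'$.
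\end{rem}

\begin{rem}[see \cite{WZ}] \label{rem:oz}
A completely positive (c.p.) map $\eta$ on a unital \cstar-algebra has order zero precisely when $\eta(x)\eta(y)=\eta(\eins)\eta(xy)$ for all $x,y$. In this case $\eta(\eins)$ commutes with the range. For a continuous function $f: [0,\infty)\to[0,1]$ with $f(0)=0$, functional calculus yields a contractive c.p.\ (c.p.c.) order zero map $f(\eta)$ with $f(\eta)(\eins)=f(\eta(\eins))$. It is a pointwise limit of maps $q(\eta(\eins))\eta(\,\cdot\,)$ for polynomials $q$.
\end{rem}

We now list the results on which the proof depends.

\begin{theorem}[see {\cite[Section 1]{TW} and \cite{Wi}}] \label{thm:ssa}
A strongly self-absorbing \cstar-algebra $\D$ is simple and nuclear, and $\D\cong\D^{\otimes\infty}\cong\D\otimes\CZ$. In particular $\CZ$ embeds unitally into $F(\D)$. Either $\D$ is purely infinite, or it has a unique tracial state.
\end{theorem}

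\begin{theorem}[Jiang \cite{Ji}; see also {\cite[Section 4]{CGSTW}}] \label{thm:jiang}
If $C$ is a unital \cstar-algebra, then every unitary in $C\otimes\CZ$ with trivial $K_1$-class lies in $\CU_0(C\otimes\CZ)$.
\end{theorem}

\begin{theorem} \label{thm:infinite}
Let $A$ be separable, unital, simple, nuclear and purely infinite.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $F(A)$ is simple and purely infinite \textup{\cite[Proposition 3.4]{KP}}.
\item Given countably many outer automorphisms of $A$, some non-zero projection in $F(A)$ is orthogonal to its image under each of them \textup{(Kishimoto, Nakamura; see \cite[Lemma 3.4]{IM})}.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:finite}
Let $A$ be separable, unital, simple, nuclear and $\CZ$-stable, with a unique tracial state $\tau$. Let $\tau_\omega$ be the limit trace on $A_\omega$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
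\item $\pi_\tau(A)''$ is the hyperfinite II$_1$-factor $\CR$ \textup{\cite{Co}}. The canonical map $F(A)\to\CR^\omega\cap\CR'$, whose kernel is $J=\{x\in F(A)\mid \tau_\omega(x^*x)=0\}$, is surjective \textup{\cite[Theorem 3.3]{KR}}.
\item $A$ has property \textup{(SI)}: if $e\in J$ and $f\in F(A)$ are positive contractions with $\inf_k\tau_\omega(f^k)>0$, then there is $r\in F(A)$ with $r^*r=e$ and $fr=r$ \textup{(\cite[Theorem 1.1]{MS12}; see \cite{KR} for this formulation)}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ocneanu \cite{Oc}] \label{thm:ocneanu}
Any two pointwise outer actions of an amenable group on $\CR$ are cocycle conjugate.
\end{theorem}

\section{One-sided intertwining}

The next lemma is the unital, discrete case of a lemma of Szabó, which in turn adapts \cite[2.3.5]{Ro}. We include the proof, which is short in this case.

\begin{lemma}[cf.\ {\cite[2.1]{Sz3}}] \label{lem:intertwining}
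Let $\gamma: G\curvearrowright B$ be an action on a separable, unital \cstar-algebra and let $A\subset B$ be an invariant unital \cstar-subalgebra. Suppose that for all finite sets $F_A\subset A$, $F_B\subset B$, $P\subset G$ and all $\eps>0$, there is a continuous path $z: [0,1]\to\CU(B)$ with $z_0=\eins$ and
\begin{equation} \label{eq:paths}
\|[z_1,a]\|<\eps,\qquad \dist(z_1bz_1^*,A)<\eps,\qquad \|\gamma_g(z_t)-z_t\|<\eps
\end{equation}
for all $a\in F_A$, $b\in F_B$, $g\in P$ and $t\in[0,1]$. Then $\gamma|_A\vscc\gamma$.
\end{lemma}
\begin{proof}
Let $(a_j)_j$ and $(b_j)_j$ be dense sequences in $A$ and $B$, and write $G=\{g_j\mid j\geq 1\}$. Set $y_0=\eins$. Inductively choose paths $z^{(n)}$ starting at $\eins$ and elements $a_{n,1},\dots,a_{n,n}\in A$ such that, with $y_n=z_1^{(n)}y_{n-1}$,
\begin{itemize}
\item $\|[z_1^{(n)},a]\|\leq 2^{-n}$ for $a\in\{a_j\mid j\leq n\}\cup\{a_{m,j}\mid j\leq m<n\}$;
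\item $\|y_nb_jy_n^*-a_{n,j}\|\leq 2^{-n}$ for $j\leq n$;
\item $\|\gamma_{g_j}(z_t^{(n)})-z_t^{(n)}\|\leq 2^{-n}$ for $j\leq n$ and $t\in[0,1]$.
\end{itemize}
By the first condition, $\varphi(a)=\lim_n y_n^*ay_n$ defines an isometric $*$-homomorphism $A\to B$. The first two conditions give $\|\varphi(a_{n,j})-b_j\|\leq 2^{1-n}$, so $\varphi$ is onto.

Put $x_t=(z^{(n)}_{t-n+1}y_{n-1})^*$ for $t\in[n-1,n]$. This is a continuous path with $x_n=y_n^*$. For $n\geq j$ and $t\in[n-1,n]$, the third condition shows that $x_t\gamma_{g_j}(x_t^*)$ is within $2^{-n}$ of its value at $t=n-1$. Hence $w_g=\lim_t x_t\gamma_g(x_t^*)$ exists for all $g$, and for $a\in A$ we get
\[
w_g\gamma_g(\varphi(a))w_g^*=\lim_{n\to\infty} x_n\gamma_g(a)x_n^*=\varphi(\gamma_g(a)). \qedhere
\]
\end{proof}

\section{Commuting towers}

\begin{nota} \label{nota:covariant}
In this section, $\alpha: G\curvearrowright\D$ is a pointwise strongly outer action of an amenable group on a strongly self-absorbing \cstar-algebra, and $\chi: G\to\IZ$ is a homomorphism. Fix $N\geq 2$ and put
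\[
\zeta=\exp(2\pi\ii/N),\qquad w_n=\diag(1,\zeta,\dots,\zeta^{n-1})\in M_n \quad (n=N,N+1).
\]
We call a linear map $\eta: M_n\to F(\D)$ covariant if $\alpha_g\circ\eta=\eta\circ\ad(w_n^{\chi(g)})$ for all $g\in G$.
\end{nota}

The following lemma is the only place where outerness is used, and the only place where finite and infinite algebras are treated separately.

\begin{lemma}[cf.\ {\cite[Section 2]{SzEA}}] \label{lem:relations}
There are a covariant c.p.c.\ order zero map $\psi: M_N\to F(\D)$ and an element $s\in F(\D)^G$ with
\begin{equation} \label{eq:relations}
s^*s=\eins-\psi(\eins) \quad\text{and}\quad \psi(e_{00})s=s.
\end{equation}
\end{lemma}
\begin{proof}
For a contraction $r\in F(\D)$, a non-empty finite set $K\subset G$ and $j\in\IZ$, put
\[
m_j(r,K)=|K|^{-1/2}\sum_{h\in K}\zeta^{-j\chi(h)}\alpha_h(r).
\]
Let $g\in G$. If $r^*r$ is invariant and $\alpha_h(r)^*\alpha_{h'}(r)=0$ for all distinct $h,h'\in K\cup gK$, then $m=m_j(r,K)$ satisfies
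\begin{equation} \label{eq:folner}
m^*m=r^*r \quad\text{and}\quad \|\alpha_g(m)-\zeta^{j\chi(g)}m\|^2\leq |gK\triangle K|/|K|.
\end{equation}

\textbf{Case 1:} $\D$ is purely infinite. By \ref{thm:infinite}, there is a non-zero projection $p\in F(\D)$ whose translates are mutually orthogonal, and there are isometries $r_0,\dots,r_{N-1}\in F(\D)$ with orthogonal ranges below $p$. The elements $m_j(r_j,K)$ are again isometries with orthogonal ranges. Letting $K$ run through F{\o}lner sets, we obtain from \eqref{eq:folner} and the $\eps$-test isometries $s_0,\dots,s_{N-1}\in F(\D)$ with orthogonal ranges and $\alpha_g(s_j)=\zeta^{j\chi(g)}s_j$. Take $\psi(e_{jk})=s_js_k^*$ and $s=s_0(\eins-\psi(\eins))$.

\textbf{Case 2:} $\D$ has a unique trace. We use the notation of \ref{thm:finite}. Let $\sigma$ be the Bernoulli shift on $M_2^{\otimes G}$, and equip $E=M_N\otimes M_2^{\otimes G}$ with the action $\delta_g=\ad(w_N^{\chi(g)})\otimes\sigma_g$. The extensions of $\alpha$ and $\alpha\otimes\delta^{\otimes\infty}$ to the tracial weak closures are pointwise outer, so they are cocycle conjugate by \ref{thm:ocneanu}. Inner automorphisms act trivially on central sequences. The sequence of tensor factors of $E^{\otimes\infty}$ therefore gives a unital equivariant embedding $\kappa: E\to\CR^\omega\cap\CR'$.

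Let $\Lambda: E\to F(\D)$ be a unital c.p.\ lift of $\kappa$, which exists by the Choi--Effros theorem, and let $C$ be the separable invariant \cstar-algebra generated by its range. Averaging a quasicentral approximate unit of $C\cap J\subset C$ over F{\o}lner sets and applying the $\eps$-test, we find an invariant positive contraction $e\in J\cap C'$ that acts as a unit on $C\cap J$. Since $\Lambda$ is multiplicative and equivariant modulo $C\cap J$, the map $\Psi=(\eins-e)\Lambda$ is an equivariant c.p.c.\ order zero lift of $\kappa$. Put $\psi=\Psi(\,\cdot\otimes\eins)$, so that $\eins-\psi(\eins)=e$.

Given a finite set $L\subset G$, let $p\in M_2^{\otimes G}$ be the elementary tensor with entry $e_{00}$ at $1\in G$ and entries $e_{11}$ on $L^{-1}L\setminus\{1\}$. The projections $\sigma_h(p)$, $h\in L$, are mutually orthogonal. As $f=\Psi(e_{00}\otimes p)$ lifts a non-zero projection, property (SI) yields $r\in F(\D)$ with $r^*r=e$ and $fr=r$. The elements $\alpha_h(f)$, $h\in L$, are mutually orthogonal and lie below $\psi(e_{00})$. Hence $\alpha_h(r)^*\alpha_{h'}(r)=0$ for distinct $h,h'\in L$, and $\psi(e_{00})\alpha_h(r)=\alpha_h(r)$ for $h\in L$. Thus $m_0(r,K)$ satisfies \eqref{eq:relations} whenever $K\subset L$. Choose first a F{\o}lner set $K$ for a given finite set $P\subset G$, and then $L=K\cup PK$. By \eqref{eq:folner} we obtain approximately invariant solutions of \eqref{eq:relations}, and the $\eps$-test provides an invariant one.
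\end{proof}

The towers can be read off from these relations.

\begin{lemma} \label{lem:towers}
Put $n_1=n_2=N$ and $n_3=N+1$. There are covariant c.p.c.\ order zero maps $\eta_i: M_{n_i}\to F(\D)$, $i=1,2,3$, such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item the range of $\eta_3$ commutes with the ranges of $\eta_1$ and $\eta_2$, and $[\eta_1(x),\eta_2(y)]=0$ whenever $[x,y]=0$;
\item $(\eins-\eta_1(\eins))(\eins-\eta_2(\eins))(\eins-\eta_3(\eins))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\psi$ and $s$ from \ref{lem:relations}. The element $e=\eins-\psi(\eins)$ commutes with the range of $\psi$, and $es=0$ because $\psi(e_{00})\leq\psi(\eins)\leq\eins$. Put $x_j=\psi(e_{j0})s$ for $0\leq j<N$, and $x_N=e^{1/2}$. From \eqref{eq:relations} and the order zero identity we get
\begin{equation} \label{eq:x}
\psi(e_{ij})x_k=\delta_{jk}x_i \quad (i,j,k<N),\qquad x_j^*x_k=\delta_{jk}e \quad (j,k\leq N).
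\end{equation}
Moreover $\alpha_g(x_j)=\zeta^{j\chi(g)}x_j$ for all $j\leq N$, since $\zeta^N=1$. Hence
\[
\psi'(y)=\sum_{j=0}^N x_j\psi(y)x_j^* \quad\text{and}\quad \rho(e_{jk})=x_jx_k^*
\]
define covariant c.p.\ maps on $M_N$ and $M_{N+1}$, respectively. By the second identity in \eqref{eq:x} they have order zero, and their ranges commute:
\[
\psi'(y)\rho(e_{jk})=x_j\psi(y)ex_k^*=\rho(e_{jk})\psi'(y).
\]
The same identity shows that the invariant element $c=\rho(\eins)$ satisfies $e\leq c\leq\eins$ and $\psi'(\eins)=c-c^2$.

For any $b\in F(\D)$, the element $\sum_{j<N}x_jbx_j^*$ commutes with each $\psi(e_{ik})$, since both products equal $x_ibx_k^*$. Taking $b=\eins$ shows that $c$ commutes with the range of $\psi$. Taking $b=\psi(y)$ shows that $[\psi(x),\psi'(y)]=e[\psi(x),\psi(y)]$, which vanishes if $[x,y]=0$. Therefore
\[
\mu_1=(\tfrac12-c)_+\,\psi,\qquad \mu_2=\psi',\qquad \mu_3=(c-\tfrac12)_+\,\rho
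\]
are covariant order zero maps satisfying (i); note that $\mu_1$ and $\mu_3$ have orthogonal ranges. Since $\psi(\eins)\geq\eins-c$, we have
\[
\mu_1(\eins)+\mu_2(\eins)+\mu_3(\eins)\geq(\tfrac12-c)_+(\eins-c)+c(\eins-c)+(c-\tfrac12)_+c\geq\tfrac14,
\]
the middle term being the function $\frac12\max(t,1-t)$ applied to $c$. So at each point of the joint spectrum of the commuting elements $\mu_i(\eins)$, one of them is at least $\frac1{12}$. By \ref{rem:oz}, the maps $\eta_i=f(\mu_i)$ for $f(t)=\min(1,12t)$ are as required.
\end{proof}

\section{Averaging over towers}

\begin{nota} \label{nota:setup}
Let $\alpha,\beta: G\curvearrowright\D$ be actions on a strongly self-absorbing \cstar-algebra, where $\alpha$ is pointwise strongly outer and $\beta$ is arbitrary. We write
\[
A=\D\otimes\eins\ \subset\ B=\D\otimes\D \quad\text{and}\quad \gamma=\alpha\otimes\beta.
\]
\end{nota}

\begin{defi}
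A subgroup $H\subset G$ is called compressing if for every separable \cstar-subalgebra $T\subset B_\omega$, there is
\[
u\in\CU_0\big((B_\omega)^H\cap(T\cap A_\omega)'\big) \quad\text{with}\quad uTu^*\subset A_\omega.
\]
\end{defi}

We begin with the non-equivariant case. The passage to a commutator in the proof is a familiar trick; compare \cite[Section 1]{TW}.

\begin{lemma} \label{lem:trivial}
The trivial subgroup is compressing.
\end{lemma}
\begin{proof}
By strong self-absorption, there are an isomorphism $\varphi: A\to B$ and $v_n\in\CU(B)$ with $v_n\varphi(a)v_n^*\to a$ for all $a\in A$. In particular $\dist(v_nbv_n^*,A)\to 0$ for all $b\in B$. Choosing first $m$ and then $n$ large, we see that $v_nv_m^*$ almost commutes with a given finite subset of $A$ and conjugates a given finite subset of $B$ almost into $A$.

Now let $T$ be given and put $S=T\cap A_\omega$. Applying the above to the entries of representing sequences, we can conjugate any separable subset of $B_\omega$ into $A_\omega$ by a unitary in $B_\omega\cap S'$. Choose such unitaries $u$ and $v$ with $uTu^*\subset A_\omega$ and $vuv^*\in A_\omega$. Then the commutator $u'=(vu^*v^*)u$ also conjugates $T$ into $A_\omega$. By \ref{thm:ssa} and \ref{rem:ultra}, there is a unital copy of $\CZ$ in $B_\omega$ commuting with $S$, $u$ and $v$. This gives a unital $*$-homomorphism $\cstar(u,v)\otimes\CZ\to B_\omega\cap S'$ sending $u'\otimes\eins$ to $u'$. Commutators vanish in $K_1$, so $u'\in\CU_0(B_\omega\cap S')$ by \ref{thm:jiang}.
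\end{proof}

We come to the central step of the paper.

\begin{theorem} \label{thm:extension}
Let $K\subset G$ be an amenable subgroup and let $\chi: K\to\IZ$ be a surjective homomorphism with kernel $H$. If $H$ is compressing, then so is $K$.
\end{theorem}
\begin{proof}
Choose $g_0\in K$ with $\chi(g_0)=1$ and put $\theta=\gamma_{g_0}$. Let $T_0\subset B_\omega$ be a separable \cstar-subalgebra. After enlarging it, we may assume that it contains $\eins$ and is $K$-invariant.

\textbf{Step 1: Six unitaries.} For $l=1,\dots,6$ in turn, apply the hypothesis to $T_{l-1}$. This gives self-adjoint elements $h_{l,1},\dots,h_{l,m_l}\in(B_\omega)^H$ commuting with $T_{l-1}\cap A_\omega$ such that
\[
u_l=\exp(\ii h_{l,1})\cdots\exp(\ii h_{l,m_l})
\]
conjugates $T_{l-1}$ into $A_\omega$. Let $T_l$ be the separable $K$-invariant \cstar-algebra generated by $T_{l-1}$ and the $h_{l,j}$. Since $H$ is normal in $K$, and $T_{l-1}$ and $A_\omega$ are $K$-invariant, we have for all $k\in\IZ$ that
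\begin{gather}
\theta^k(h_{l,j})\in T_l^H\cap(T_{l-1}\cap A_\omega)', \label{eq:h}\\
\theta^k(u_l)\,T_{l-1}\,\theta^k(u_l)^*\subset T_l\cap A_\omega. \label{eq:u}
\end{gather}
These choices remain fixed, and do not depend on the number $N$ below.

\textbf{Step 2: The formula.} Let $N\geq 2$. Apply \ref{lem:towers} to $\alpha|_K$ and $\chi$, and view the maps $\eta_i$ as taking values in $A_\omega\cap B'$. By \ref{rem:ultra}, we may instead arrange that they take values in $A_\omega\cap T_6'$.

For $n\in\{N,N+1\}$, let $\lambda_n\in M_n$ be the diagonal unitary with entries $\exp(2\pi\ii j/n)$, $0\leq j<n$. Comparing entries with the unitary $w_n$ from \ref{nota:covariant} gives
\begin{equation} \label{eq:close}
\|\lambda_n-w_n\|\leq 2\pi/N.
\end{equation}
For $k\in\IZ$, let $p^{(n)}_k\in M_n$ be the projection onto the span of $\lambda_n^k(1,\dots,1)^{\mathrm t}$. These projections are $n$-periodic in $k$, any $n$ consecutive ones are orthogonal with sum $\eins$, and $\ad(\lambda_n)(p_k^{(n)})=p_{k+1}^{(n)}$.

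Let $\nu(t)=\max(0,\min(1,4t,4-4t))$ for $t\in\IR$. This function is $4$-Lipschitz, vanishes outside $(0,1)$, and equals $1$ on $[\frac14,\frac34]$. Number the six pairs $(i,r)\in\{1,2,3\}\times\{0,\frac12\}$ by $l=1,\dots,6$ in any order, and define
\[
f_{l,k}=\nu\big(\tfrac{k}{n_i}-r\big)\,\eta_i\big(p_k^{(n_i)}\big),\qquad
b_{l,j}=\sum_{k\in\IZ}f_{l,k}\,\theta^k(h_{l,j}).
\]
The sum is finite. For fixed $l$, the indices $k$ with non-zero weight are distinct modulo $n_i$, so the positive contractions $f_{l,k}$ are mutually orthogonal. It follows that $b_{l,j}$ is self-adjoint with $\|b_{l,j}\|\leq\|h_{l,j}\|$. By covariance and \eqref{eq:h}, it is fixed by $H$ and commutes with $T_0\cap A_\omega$. Set
\begin{equation} \label{eq:U}
U=U_6U_5\cdots U_1,\qquad U_l=\exp(\ii b_{l,1})\cdots\exp(\ii b_{l,m_l}).
\end{equation}

\textbf{Step 3: We have $UT_0U^*\subset A_\omega$.} By \ref{lem:towers}(i), the unit and the elements $\eta_i(p_k^{(n_i)})$ generate a commutative \cstar-algebra $\CC(X)\subset A_\omega\cap T_6'$. Multiplication defines a $*$-homomorphism
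\[
\CC(X,T_6)=\CC(X)\otimes T_6\to B_\omega
\]
which sends $\CC(X,T_6\cap A_\omega)$ into $A_\omega$. The formulas for $b_{l,j}$, $U_l$ and $U$ make sense in $\CC(X,T_6)$, and we read them there. It then suffices to show that $U(x)yU(x)^*\in A_\omega$ for all $x\in X$ and $y\in T_0$. By \eqref{eq:h}, each $U_l(x)$ belongs to $T_l$ and commutes with $T_{l-1}\cap A_\omega$.

Fix $x$ and $y$. By \ref{lem:towers}(ii) there is $i$ with $\eta_i(\eins)(x)=1$, so by orthogonality $\eta_i(p_k^{(n_i)})(x)=1$ for some $k$. By periodicity we may take $k/n_i\in[\frac14,\frac54]$. Then $f_{l,k}(x)=1$ for one of the two indices $l$ belonging to $i$, and for this $l$ we have $U_l(x)=\theta^k(u_l)$.

Now conjugate $y$ by $U_1(x),\dots,U_6(x)$ in succession. The first $l-1$ unitaries keep it inside $T_{l-1}$. The next one moves it into $T_l\cap A_\omega$, by \eqref{eq:u}. The remaining ones commute with $T_l\cap A_\omega$. This proves the claim.

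\textbf{Step 4: Invariance.} Fix $l=(i,r)$ and $j$, and abbreviate $n=n_i$, $h=h_{l,j}$, $p_k=p_k^{(n)}$ and $a_k=\nu(k/n-r)$. As the range of $\eta_i$ commutes with $T_6$, the map
\[
\tilde\eta: M_n\otimes T_6\to B_\omega,\qquad \tilde\eta(d\otimes y)=\eta_i(d)y,
\]
is c.p.c. For $Y=\sum_k a_kp_k\otimes\theta^k(h)$ we have $\|Y\|\leq\|h\|$ and, by covariance,
\[
b_{l,j}=\tilde\eta(Y),\qquad \theta(b_{l,j})=\tilde\eta\big((\ad(w_n)\otimes\theta)(Y)\big).
\]
By \eqref{eq:close}, replacing $w_n$ with $\lambda_n$ causes an error of at most $4\pi\|h\|/N$. Furthermore,
\[
(\ad(\lambda_n)\otimes\theta)(Y)-Y=\sum_k(a_{k-1}-a_k)\,p_k\otimes\theta^k(h).
\]
Each coefficient has modulus at most $4/N$, and each residue class modulo $n$ contributes at most two non-zero terms. Altogether,
\begin{equation} \label{eq:invariance}
\|\theta(b_{l,j})-b_{l,j}\|\leq(4\pi+8)\|h_{l,j}\|/N.
\end{equation}

Neither the number of the elements $b_{l,j}$ nor the bounds on their norms depend on $N$. We may thus let $N\to\infty$ and apply the $\eps$-test. It yields self-adjoint elements $b_{l,j}\in B_\omega\cap(T_0\cap A_\omega)'$ that are fixed by both $H$ and $\theta$, and for which the product \eqref{eq:U} conjugates $T_0$ into $A_\omega$. Since $H$ and $g_0$ generate $K$, this shows that $K$ is compressing.
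\end{proof}

\section{Application to strongly outer actions}

Recall that a group $K$ is poly-$\IZ$ if there is a chain $\{1\}=K_0\subset K_1\subset\dots\subset K_d=K$ with $K_{j-1}$ normal in $K_j$ and $K_j/K_{j-1}\cong\IZ$ for all $j$. Such groups are solvable and hence amenable. A torsion-free abelian group is locally poly-$\IZ$, since its finitely generated subgroups are of the form $\IZ^d$.

\begin{theorem} \label{thm:absorption}
In the situation of \ref{nota:setup}, suppose that $G$ is locally poly-$\IZ$. Then the inclusion $A\subset B$ satisfies the hypothesis of \ref{lem:intertwining}. In particular, $\alpha\vscc\alpha\otimes\beta$.
\end{theorem}
\begin{proof}
Let $F_A$, $F_B$, $P$ and $\eps$ be given, and choose a poly-$\IZ$ subgroup $K$ containing $P$. By \ref{lem:trivial} and finitely many applications of \ref{thm:extension}, $K$ is compressing. Taking $T=B$, we get self-adjoint elements $h_1,\dots,h_m\in(B_\omega)^K\cap A'$ such that $\exp(\ii h_1)\cdots\exp(\ii h_m)$ conjugates $B$ into $A_\omega$. Represent $h_j$ by a bounded self-adjoint sequence $(h_j^{(n)})_n$ and put
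\[
z_t^{(n)}=\exp(\ii th_1^{(n)})\cdots\exp(\ii th_m^{(n)}),\qquad t\in[0,1].
\]
Then $\|\gamma_g(z_t^{(n)})-z_t^{(n)}\|\leq\sum_j\|\gamma_g(h_j^{(n)})-h_j^{(n)}\|$ for all $t$. Hence $z^{(n)}$ satisfies \eqref{eq:paths} for all $n$ in some set belonging to $\omega$.
\end{proof}

We can now prove the theorem from the introduction.

\begin{theorem} \label{thm:main}
Let $G$ be a countable, locally poly-$\IZ$ group, for instance a countable, torsion-free abelian group. If $\alpha$ and $\beta$ are pointwise strongly outer $G$-actions on a strongly self-absorbing \cstar-algebra $\D$, then $\alpha\vscc\beta$. Moreover, $\alpha$ is semi-strongly self-absorbing.
\end{theorem}
\begin{proof}
Two applications of \ref{thm:absorption} give
\[
\alpha\ \vscc\ \alpha\otimes\beta\ \cong\ \beta\otimes\alpha\ \vscc\ \beta.
\]
As $\D^{\otimes\infty}\cong\D$, a third gives $\alpha\vscc\alpha\otimes\alpha^{\otimes\infty}\cong\alpha^{\otimes\infty}$. It remains to show that $\alpha^{\otimes\infty}$ is strongly self-absorbing.

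Put $I=\IN\sqcup\IN$. Every injection $f: \IN\to I$ induces an embedding $f_*: \D^{\otimes\IN}\to\D^{\otimes I}$ that is equivariant for the tensor powers of $\alpha$. The inclusion of the first copy of $\IN$ induces the first-factor embedding, and a bijection induces an isomorphism. It therefore suffices to show that any two such maps $f_*$ and $f'_*$ are approximately $G$-unitarily equivalent. This can be tested on the generators $d^{[k]}$, where $d\in\D$ and a superscript indicates the tensor factors in which an element is placed.

Let $F\subset\D$ and $P\subset G$ be finite, $n\in\IN$ and $\eps>0$. By \ref{thm:absorption} with $\beta=\alpha$, there are a unitary $z\in\D\otimes\D$, invariant under $P$ up to $\eps$, and elements $\hat d\in\D$ with
\[
\|z(\eins\otimes d)z^*-\hat d\otimes\eins\|<\eps \quad\text{for all } d\in F.
\]
Choose distinct indices $i_1,\dots,i_n\in I$ different from all $f(k)$ and $f'(k)$ with $k\leq n$, and put
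\[
V=\prod_{k=1}^n z^{[i_k,f(k)]},\qquad W=\prod_{k=1}^n z^{[i_k,f'(k)]}.
\]
In each product, the factors occupy disjoint pairs of positions. So for $d\in F$ and $k\leq n$, both $Vf_*(d^{[k]})V^*$ and $Wf'_*(d^{[k]})W^*$ are within $\eps$ of $\hat d^{[i_k]}$. Thus $W^*V$ conjugates $f_*(d^{[k]})$ to within $2\eps$ of $f'_*(d^{[k]})$, and it is invariant under $P$ up to $2n\eps$. Since $\eps$ is independent of $n$, the proof is complete.
\end{proof}

\begin{rem} \label{rem:bootstrap}
The uniqueness theorem of \cite{SzEA} concerns the smallest class of groups that contains the trivial group and is closed under extensions by $\IZ$ and countable directed unions. The argument above covers this class too, if one also quotes equivariant $\CZ$-stability: for amenable $G$, there is a unital copy of $\CZ$ in $F(\D)^G$; see \cite{MS14, SzKP, SzSI}. Indeed, let $H\subset G$ be a directed union of compressing subgroups. For separable \cstar-subalgebras $S\subset A_\omega$ and $T\subset B_\omega$, the $\eps$-test gives a unitary in $(B_\omega)^H\cap S'$ that conjugates $T$ into $A_\omega$. The commutator argument in \ref{lem:trivial}, carried out in $(B_\omega)^H$, then shows that $H$ is compressing. Together with \ref{thm:extension}, this shows that $G$ is compressing whenever it belongs to the class, and the proofs of \ref{thm:absorption} and \ref{thm:main} apply with $K=G$.
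\end{rem}

\end{document}
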